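\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,cite,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathrm{bs}}

\begin{document}

\title{Transitive Boolean functions with small block sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function is transitive if it is invariant under a transitive group of permutations of its variables. Its block sensitivity is the largest number of pairwise disjoint sets of variables each of which changes the value of the function when flipped at one common input. In 2007 Sun constructed transitive functions of $N$ variables with block sensitivity $N^{3/7+o(1)}$, and Drucker proved that the exponent $3/7$ is optimal for minterm-transitive functions. Whether it is optimal for all transitive functions remained open. In this paper we prove that it is not. For every $N$ we construct a non-constant cyclically invariant function of $N$ variables with block sensitivity $O(N^{\theta})$, where $\theta=1-1/\sqrt3=0.4226\ldots<3/7$. We also show that any such improvement requires certificates that are polynomially larger than the block sensitivity.
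\end{abstract}

\section{Introduction}

Let $f$ be a Boolean function of $N$ variables. A set of variables is a {\em sensitive block} of $f$ at an input $x$ if flipping all of these variables in $x$ changes the value of $f$. The {\em block sensitivity} of $f$, denoted by $\bs(f)$, is the largest number of pairwise disjoint sensitive blocks at a single input. The function $f$ is said to be {\em transitive} (or {\em weakly symmetric}) if it is invariant under a transitive group of permutations of its variables, and {\em cyclically invariant} if this group can be taken to be cyclic. It is {\em minterm-transitive} if there are a transitive group and a partial assignment such that $f(x)=1$ exactly when $x$ extends some image of this assignment under the group.

Block sensitivity was introduced by Nisan \cite{Nisan}. It is polynomially related to decision tree complexity, certificate complexity and degree (see \cite{BdW}), and by a theorem of Huang \cite{Huang} also to sensitivity. The question of how small these measures can be for a non-constant function with many symmetries goes back to Rivest and Vuillemin \cite{RV} and Tur\'an \cite{Turan}. For several measures the smallest exponent of $N$ attained by transitive functions is known. For example, it is $1/4$ for quantum query complexity \cite{SYZ} and $1/2$ for randomized certificate complexity \cite{KT}. We refer to \cite{CKP} for an overview, and to \cite{Chakraborty,CG,LZ} for results on special classes of transitive functions.

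The study of block sensitivity in this setting was started by Sun \cite{Sun}. He proved that every non-constant transitive function satisfies $\bs(f)=\Omega(N^{1/3})$, and he constructed cyclically invariant minterm-transitive functions with $\bs(f)=O(N^{3/7}\log N)$. Drucker \cite{Drucker} improved the construction to $O(N^{3/7}\log^{1/7}N)$, and Amano \cite{Amano} removed the logarithmic factor. Drucker also proved that every non-constant minterm-transitive function satisfies $\bs(f)=\Omega(N^{3/7})$. To our knowledge, no transitive functions with a smaller exponent have been found, and it has remained open whether Drucker's bound holds for all transitive functions.

In this paper we show that it does not. We prove that for every $N$ there is a non-constant cyclically invariant function $f$ of $N$ variables with
$$
\bs(f)=O\bigl(N^{1-1/\sqrt3}\bigr)
$$
(see Theorem~\ref{thm:main}). The proof is based on an explicit construction which turns an example with exponent $\alpha$ into an example with exponent $(2-\alpha)/(5-3\alpha)$ (see Proposition~\ref{prop:recurrence}). Starting from $1/2$, it produces the exponents $3/7$, $11/26$, $41/97,\ldots$, whose limit is $1-1/\sqrt3$. We do not determine the optimal exponent for transitive functions.

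A related tool is the double counting by which Hujdurovi\'c \cite[Theorem 3.1]{Huj} characterized strong cliques in vertex-transitive graphs. It shows that a clique $C$ and an independent set $I$ in such a graph on the vertex set $V$ meet in all their relative positions if and only if $|C||I|=|V|$. In Section~\ref{sec:certificates} we use the same count, together with the method of \cite{Drucker}, to show that functions with small certificates cannot beat the exponent $3/7$ (see Proposition~\ref{prop:certificate}). Our construction uses a row and a column of a square array of subfunctions, which resemble the case of equality. Ones are required along the row and zeros along the column. Two translates of these requirements then use up all variables of the subfunction at which they cross, so that no other block can change its value. Section~\ref{sec:rules} prepares the construction, and Section~\ref{sec:main} carries it out. Some open problems are listed in Section~\ref{sec:problems}.

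\section{Preliminaries}

For a positive integer $n$ we write $[n]=\{0,1,\ldots,n-1\}$. An {\em input} on a set $V$ of {\em coordinates} is a map $x\colon V\to\{0,1\}$, and $\mathbf 0$ is the input that is $0$ everywhere. We allow $V$ to be infinite, but each of our Boolean functions depends on finitely many coordinates. For $D\subseteq V$, the input obtained from $x$ by flipping the coordinates in $D$ is denoted by $x^D$. Thus $D$ is a sensitive block of $f$ at $x$ if $f(x^D)\ne f(x)$.

For $e\in\{0,1\}$, let $\bs_e(f)$ be the largest number of pairwise disjoint sensitive blocks at an input $x$ with $f(x)=e$, and put $\bs_e(f)=0$ if there is no such input. Then $\bs(f)=\max\{\bs_0(f),\bs_1(f)\}$. A {\em certificate} of $f$ at $x$ is a set of coordinates such that $f(y)=f(x)$ for every input $y$ agreeing with $x$ on this set. The smallest size of a certificate at $x$ is denoted by $C(f,x)$.

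The following lemma isolates the count from the proof of \cite[Theorem 3.1]{Huj}. In the study of Boolean functions, averaging of this kind goes back to \cite{RV}.

\begin{lemma}\label{lem:count}
Let $G$ be a transitive permutation group on a finite set $V$, let $A,B\subseteq V$, and let $\varphi\in G$ be uniformly random. Then the expected value of $|A\cap\varphi(B)|$ is $|A||B|/|V|$. In particular, if $|A\cap\varphi(B)|\le1$ for all $\varphi\in G$, then $A$ meets every image of $B$ if and only if $|A||B|=|V|$.
\end{lemma}
\begin{proof}
For each pair $(a,b)\in A\times B$, exactly $|G|/|V|$ elements of $G$ map $b$ to $a$. Summing over all pairs gives $\sum_{\varphi\in G}|A\cap\varphi(B)|=|A||B||G|/|V|$.
\end{proof}

The next lemma is the only property of disjoint blocks on which the construction rests. Part (i) is the observation behind the examples of Sun \cite{Sun} and Drucker \cite{Drucker}.

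\begin{lemma}\label{lem:disjoint}
Let $x$ be an input, let $D_1,D_2,D_3,D_4$ be pairwise disjoint sets of coordinates, and let $z$ be a coordinate.
\begin{enumerate}[(i)]
\item At least three of the four inputs $x^{D_a}$ have the same value at $z$.
\item If two of these inputs differ at $z$, then the other two agree with $x$ at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinate $z$ belongs to at most one of the four sets, which gives (i). If two of the inputs differ at $z$, then $z$ belongs to one of the two corresponding sets, which gives (ii).
\end{proof}

We order $\ZZ^d$ lexicographically. For $z\in\ZZ^d$ we put $\sigma(z)=1$ if $z<0$, and $\sigma(z)=0$ otherwise.

\begin{lemma}\label{lem:sign}
Every set $T$ of four elements of $\ZZ^d$ contains an element $u$ such that $\sigma(u-t)=1$ for exactly two elements $t\in T$.
\end{lemma}
\begin{proof}
Take the second smallest element of $T$.
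\end{proof}

\section{Transitive functions with small certificates}\label{sec:certificates}

In this section we identify what has to be given up in order to go below the exponent $3/7$. The proof adapts Drucker's argument for minterm-transitive functions \cite{Drucker} to an arbitrary certificate.

\begin{proposition}\label{prop:certificate}
Let $f$ be a non-constant transitive function of $N$ variables with $f(\mathbf 0)=0$, and let $y$ be an input with $f(y)=1$ having as few ones as possible. Put $b=\bs(f)$ and $c=\max\{b,C(f,y)\}$. Then $N<14\,b^{5/3}c^{2/3}$. In particular, if $C(f,y)=O(\bs(f))$, then $\bs(f)=\Omega(N^{3/7})$.
\end{proposition}
\begin{proof}
Let $B$ be the set of ones of $y$. Every element of $B$ forms a sensitive block at $y$, so $|B|\le b$. There is a set $Z$, disjoint from $B$ and of size at most $c$, such that $f$ has value $1$ at every input that is $1$ on $B$ and $0$ on $Z$.

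Suppose that $N\ge14\,b^{5/3}c^{2/3}$, and note that then $N\ge14\,b^{7/3}$. Let $M=14b$. Choose $M$ independent uniformly random elements $\varphi_1,\ldots,\varphi_M$ of a transitive group preserving $f$, and put $B_a=\varphi_a(B)$ and $Z_a=\varphi_a(Z)$. An {\em obstruction} consists of a coordinate together with either two of the sets $B_a$ and two of the sets $Z_a$ containing it, or six of the sets $B_a$ containing it. The indices in an obstruction are distinct, because $B_a\cap Z_a=\emptyset$. By Lemma~\ref{lem:count}, applied with $A$ a single coordinate, the expected number of obstructions is at most
$$
N\,\frac{M^4}{4}\Bigl(\frac bN\Bigr)^2\Bigl(\frac cN\Bigr)^2+N\,\frac{M^6}{720}\Bigl(\frac bN\Bigr)^6\le\frac M4+\frac M{720}<\frac M2 .
$$
Fix an outcome with fewer than $M/2$ obstructions, and discard one index from each of them. At least $7b$ indices remain, and they form no obstruction.

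Let $U$ be the set of coordinates lying in at least two of the remaining sets $B_a$. Let $X$ be a maximal subset of $U$ whose characteristic vector $x$ satisfies $f(x)=0$. Every element of $U\setminus X$ forms a sensitive block at $x$, so $|U\setminus X|\le b$. Discard the indices $a$ for which $B_a$ meets $U\setminus X$. There are at most $5b$ of them, so at least $2b$ indices are left.

For each of these indices, $D_a=(B_a\setminus X)\cup(Z_a\cap X)$ is a sensitive block at $x$. The sets $B_a\setminus X$ avoid $U$, and are therefore pairwise disjoint. The sets $Z_a\cap X$ are pairwise disjoint because $X\subseteq U$ and no obstruction remains. Hence $x$ has at least $2b$ pairwise disjoint sensitive blocks, a contradiction.
\end{proof}

\section{Rules and their translates}\label{sec:rules}

Our functions will be disjunctions of all translates of a single function. It is convenient to construct this function on $\ZZ^d$, and to pass to a cyclic group only at the end.

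A {\em rule} on $\ZZ^d$ is a Boolean function $R$ of inputs on $\ZZ^d$ such that $R(\mathbf 0)=0$ and $R$ is not identically $0$. We say that $x$ {\em satisfies} $R$ if $R(x)=1$. For $t\in\ZZ^d$, the {\em translate} $R_t$ is defined by $R_t(x)=R(y)$, where $y(z)=x(z+t)$. For finite sets $S,W\subseteq\ZZ^d$ we put
$$
R_S=\bigvee_{t\in S}R_t\qquad\text{and}\qquad \nu(R,W)=\max_{S\subseteq W}\bs_0(R_S).
$$

\begin{lemma}\label{lem:cover}
If $W'$ is covered by $r$ translates of $W$, then $\nu(R,W')\le r\,\nu(R,W)$.
\end{lemma}
\begin{proof}
Let $S\subseteq W'$, and write $S=S_1\cup\cdots\cup S_r$, where each $S_a$ lies in a translate of $W$. If $R_S(x)=0$, then $R_{S_a}(x)=0$ for all $a$, and every sensitive block of $R_S$ at $x$ is a sensitive block of some $R_{S_a}$. Since translation only renames the coordinates, $\bs_0(R_{S_a})\le\nu(R,W)$.
\end{proof}

\begin{definition}
An {\em $(n,b)$-rule} is a rule $R$ on $\ZZ$ which depends only on the coordinates in some translate of $[n]$, and for which $\bs_1(R)\le b$ and $\nu(R,[n])\le b$. The least integer $b$ for which an $(n,b)$-rule exists is denoted by $\beta(n)$.
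\end{definition}

Translating a rule changes neither $\bs_1$ nor $\nu$. We may therefore assume that an $(n,b)$-rule depends only on the coordinates in $[n]$.

\begin{lemma}\label{lem:base}
For every $n\ge1$ we have $\beta(n)\le n$ and $\beta(n)\le6\sqrt n$.
\end{lemma}
\begin{proof}
The function $x\mapsto x(0)$ is an $(n,n)$-rule. This proves the first bound, and also the second one when $n<4$.

Let $n\ge4$ and $a=\lfloor\sqrt n\rfloor$. Let $R(x)=1$ if and only if $x(z)=\sigma(z)$ whenever $|z|<a$. This is a rule depending on $2a-1\le n$ consecutive coordinates, so $\bs_1(R)<2a$. Suppose that $S\subseteq[a]$ and $R_S(x)=0$, and consider pairwise disjoint sensitive blocks of $R_S$ at $x$. Assign to each block $D$ an element $t\in S$ with $R_t(x^D)=1$. Two blocks with the same $t$ would both contain a coordinate at which $x$ violates $R_t$, so distinct blocks receive distinct elements. Given four of these elements, take $u$ as in Lemma~\ref{lem:sign}. Each of the four translates $R_t$ prescribes the value $\sigma(u-t)$ at $u$, contrary to Lemma~\ref{lem:disjoint}(i). Hence $\nu(R,[a])\le3$. Since $n\le a^2+2a\le2a^2$, Lemma~\ref{lem:cover} gives $\nu(R,[n])\le6a$.
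\end{proof}

The next lemma allows us to work in several dimensions at the cost of a constant factor.

\begin{lemma}\label{lem:flatten}
Let $Q=[n_1]\times\cdots\times[n_d]$, and let $P$ be a rule on $\ZZ^d$ which depends only on the coordinates in some translate of $Q$. Then there is a rule $R$ on $\ZZ$, depending only on the coordinates in $[2^d|Q|]$, such that $\bs_1(R)=\bs_1(P)$ and $\nu(R,[2^d|Q|])\le2^d\,\nu(P,Q)$.
\end{lemma}
\begin{proof}
We may assume that $P$ depends only on the coordinates in $Q$. The homomorphism $\pi\colon\ZZ^d\to\ZZ$ given by
$$
\pi(z_1,\ldots,z_d)=z_1+(2n_1)z_2+(2n_1)(2n_2)z_3+\cdots+(2n_1)\cdots(2n_{d-1})z_d
$$
maps $Q'=[2n_1]\times\cdots\times[2n_d]$ bijectively onto $[2^d|Q|]$. Define $R(x)=P(x\circ\pi)$, so that $R_{\pi(t)}(x)=P_t(x\circ\pi)$ for all $t\in\ZZ^d$. For $S\subseteq Q$, the function $P_S$ depends only on the coordinates in $Q+Q\subseteq Q'$. Hence $R_{\pi(S)}$ is obtained from $P_S$ by renaming the coordinates. It follows that $R$ is a rule, that $\bs_1(R)=\bs_1(P)$, and that $\nu(R,\pi(Q))=\nu(P,Q)$. Finally, $Q'$ is a union of $2^d$ translates of $Q$, so $[2^d|Q|]$ is a union of $2^d$ translates of $\pi(Q)$, and Lemma~\ref{lem:cover} applies.
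\end{proof}

We end the section by passing from rules to cyclically invariant functions.

\begin{lemma}\label{lem:cyclic}
For every $N\ge2$ there is a non-constant cyclically invariant function $f$ of $N$ variables with $f(\mathbf 0)=0$ and $\bs(f)\le3\beta(\lfloor N/2\rfloor)$.
\end{lemma}
\begin{proof}
Let $n=\lfloor N/2\rfloor$ and $b=\beta(n)$, and let $R$ be an $(n,b)$-rule. Regard inputs on $\ZZ_N$ as $N$-periodic inputs on $\ZZ$, and put $f=R_{[N]}$. Then $f$ is cyclically invariant and $f(\mathbf 0)=0$. If $S$ lies in a translate of $[n]$, then the coordinates on which $R_S$ depends are distinct modulo $N$, so restricting $R_S$ to periodic inputs only renames them. In particular, $f$ is not constant.

If $f(x)=1$, then $R_t(x)=1$ for some $t$, and every sensitive block of $f$ at $x$ is a sensitive block of $R_t$. Hence $\bs_1(f)\le b$. The set $[N]$ is covered by three translates of $[n]$, so $\bs_0(f)\le3b$ by the argument in the proof of Lemma~\ref{lem:cover}.
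\end{proof}

\section{Cyclically invariant functions with small block sensitivity}\label{sec:main}

The results of Sun \cite{Sun} and Drucker \cite{Drucker} leave the following question open.

\begin{question}\label{que}
Does every non-constant transitive function $f$ of $N$ variables satisfy $\bs(f)=\Omega(N^{3/7})$?
\end{question}

In this section we answer it by constructing a better rule from a given one and iterating.

\subsection{The construction}

Throughout this subsection, $R$ is an $(n,b)$-rule which depends only on the coordinates in $[n]$, where $1\le b\le n$, and $p\ge2$ is an integer. For an input $x$ on $\ZZ^4$ and a triple $(k,i,j)\in\ZZ^3$, let $x[k,i,j]$ be the input $w\mapsto x(k,i,j,w)$ on $\ZZ$. We call the set $\{(k,i,j)\}\times\ZZ$ a {\em cell}, and the set of all points with first coordinate $k$ a {\em layer}.

\begin{definition}\label{def:P}
For an input $x$ on $\ZZ^4$, let $P(x)=1$ if and only if all of the following conditions hold.
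\begin{enumerate}[(P1)]
\item $x(0,0,j,w)=1$ whenever $0<|j|<p$ and $|w|<2n$.
\item $x(0,i,0,w)=0$ whenever $0<|i|<p$ and $|w|<2n$.
\item $R(x[0,i,j])=1$ whenever $0<i<p$ and $0<|j|<p$.
\item $R_s(x[0,i,j])=0$ whenever $-p<i<0$, $0<|j|<p$ and $|s|<n$.
\item $x(-1,0,h,w)=x(-2,h,0,w)=\sigma(h,w)$ whenever $|h|<p$ and $|w|<n$.
\item $x(k,i,j,0)=0$ whenever $1\le k\le b$, $|i|<p$ and $j\in\{0,1\}$.
\end{enumerate}
Conditions (P1), (P2), (P5) and (P6) prescribe the values of individual coordinates, and we call them the {\em plain} conditions.
\end{definition}

The six conditions concern different cells. Each of them can be satisfied, and for (P4) this is because $R(\mathbf 0)=0$. Since $\mathbf 0$ violates (P1), it follows that $P$ is a rule.

Let us explain the role of the conditions. Fixing all coordinates of a cell contributes about $n$ to the block sensitivity, whereas fixing the value of $R$ contributes only about $b$. We therefore fix whole cells only along one row and one column, in (P1) and (P2). These sets have order $p$ among order $p^2$ cells, and by Lemma~\ref{lem:count} substantially smaller sets could not meet in all relative positions. Conditions (P3) and (P4) produce a contradiction in the cell where a row and a column cross. Condition (P5) deals with translates that share a row or a column, and (P6) ensures that the plain conditions hold in only a few layers at a time.

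\begin{lemma}\label{lem:one}
We have $\bs_1(P)\le28pn+6p^2b$.
\end{lemma}
\begin{proof}
Let $P(x)=1$, and consider pairwise disjoint sensitive blocks at $x$. Flipping any one of them violates one of the six conditions. The plain conditions involve fewer than $8pn+8pn+8pn+4pb\le28pn$ coordinates, so at most this many blocks violate a plain condition.

Condition (P3) concerns fewer than $2p^2$ cells. The blocks that violate it in a given cell meet that cell in pairwise disjoint sensitive blocks of $R$, so there are at most $\bs_1(R)\le b$ of them. Condition (P4) also concerns fewer than $2p^2$ cells. By Lemma~\ref{lem:cover}, at most $\nu(R,\{1-n,\ldots,n-1\})\le2b$ blocks violate it in a given cell. Adding these bounds gives the result.
\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:layer}
Let $x$ be an input on $\ZZ^4$, let $k\in\ZZ$, and let $T\subseteq\{k\}\times[p]\times[p]\times[n]$. Suppose that there are pairwise disjoint sets $D_t$, $t\in T$, such that $P_t(x^{D_t})=1$ for every $t\in T$. Then $|T|\le9$.
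\end{lemma}
\begin{proof}
Form a bipartite multigraph $\Gamma$ on two copies of $[p]$, in which each element $(k,i,j,w)$ of $T$ gives an edge joining $i$ in the first copy to $j$ in the second copy.

We claim that every vertex of $\Gamma$ has degree at most $3$. Suppose that $T$ contains four distinct elements $(k,i,j_a,w_a)$, $1\le a\le4$, with the same $i$. By Lemma~\ref{lem:sign}, there is a pair $(j,w)$ among the pairs $(j_a,w_a)$ such that $\sigma(j-j_a,w-w_a)=1$ for exactly two indices $a$. By (P5), the translate of $P$ by $(k,i,j_a,w_a)$ prescribes the value $\sigma(j-j_a,w-w_a)$ at the coordinate $(k-1,i,j,w)$. This contradicts Lemma~\ref{lem:disjoint}(i). Four elements with the same $j$ are excluded in the same way, using the layer $k-2$.

Next we claim that $\Gamma$ has no matching of size $4$. Suppose that $T$ contains elements $t_a=(k,i_a,j_a,w_a)$, $1\le a\le4$, such that the $i_a$ are distinct and the $j_a$ are distinct. We may assume that $i_1<i_2<i_3$. Write $x_a$ for the input obtained from $x$ by flipping $D_{t_a}$, and consider the set
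$$
F=\{(k,i_2,j_4)\}\times[2n].
$$
Since $0<|j_4-j_2|<p$, condition (P1) for $t_2$ shows that $x_2$ is $1$ on all of $F$. Since $0<|i_2-i_4|<p$, condition (P2) for $t_4$ shows that $x_4$ is $0$ on all of $F$. By Lemma~\ref{lem:disjoint}(ii), both $x_1$ and $x_3$ agree with $x$ on $F$. The rule $R_{w_1}$ depends only on coordinates in $[2n]$, and therefore
\begin{equation}\label{eq:frozen}
R_{w_1}(x_1[k,i_2,j_4])=R_{w_1}(x_3[k,i_2,j_4]).
\end{equation}
Since $i_2-i_1>0$ and $j_4\ne j_1$, condition (P3) for $t_1$ says that the left-hand side of \eqref{eq:frozen} is $1$. Since $i_2-i_3<0$ and $j_4\ne j_3$, condition (P4) for $t_3$, with $s=w_1-w_3$, says that the right-hand side is $0$. This contradiction proves the claim.

By K\H{o}nig's theorem, some set of at most three vertices covers all edges of $\Gamma$. Hence $\Gamma$ has at most nine edges.
\end{proof}

\begin{lemma}\label{lem:zero}
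If $m\ge b$, then $\nu(P,[m]\times[p]\times[p]\times[n])\le27m$.
\end{lemma}
\begin{proof}
Let $S\subseteq[m]\times[p]\times[p]\times[n]$, let $P_S(x)=0$, and consider pairwise disjoint sensitive blocks of $P_S$ at $x$. Assign each block $D$ to one element $t\in S$ with $P_t(x^D)=1$. Call $t$ {\em light} if exactly one block is assigned to it, and {\em heavy} if at least two blocks are assigned to it. Choosing one block for each light or heavy element and applying Lemma~\ref{lem:layer}, we see that every layer contains at most nine such elements. In particular, at most $9m$ blocks are assigned to light elements.

Let $t$ be heavy. Then $x$ satisfies all plain conditions of $P_t$, since a coordinate violating one of them would lie in every block assigned to $t$. As $P_t(x)=0$, the input $x$ violates (P3) or (P4) for $t$ in some cell. In the first case, a certain translate of $R$ has value $0$ on this cell, and every block assigned to $t$ changes this value to $1$. There are at most $\bs_0(R)\le\nu(R,[n])\le b$ such blocks. In the second case, a certain translate of $R$ has value $1$ on this cell, and every block assigned to $t$ changes this value to $0$. There are at most $\bs_1(R)\le b$ such blocks.

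Suppose now that $t=(k,i,j,w)$ and $t'=(k',i',j',w')$ are heavy and that $1\le k'-k\le b$. Put $e=1$ if $j=j'$, and $e=0$ otherwise, so that $0<|j+e-j'|<p$. At the coordinate $(k',i',j+e,w)$, condition (P6) for $t$ prescribes the value $0$, while condition (P1) for $t'$ prescribes the value $1$. This is impossible, because $x$ satisfies both conditions. Hence the indices of any two layers containing heavy elements differ by more than $b$, and there are at most $\lceil m/(b+1)\rceil$ such layers.

The total number of blocks is therefore at most $9m+9b\lceil m/(b+1)\rceil\le18m+9b\le27m$.
\end{proof}

\subsection{The iteration}

We first express the construction as a recurrence for $\beta$.

\begin{proposition}\label{prop:recurrence}
Let $n\ge1$, $p\ge2$ and $N\ge1024p^2n^2$ be integers. Then
$$
\beta(N)\le\max\Bigl\{\frac{54N}{p^2n},\ 28pn+6p^2\beta(n)\Bigr\}.
$$
\end{proposition}
\begin{proof}
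Let $b=\beta(n)$, so that $1\le b\le n$ by Lemma~\ref{lem:base}. Let $P$ be the rule obtained from an $(n,b)$-rule by Definition~\ref{def:P}, and put $m=\lfloor N/(256p^2n)\rfloor$. Then $m\ge4n\ge b+3$.

The rule $P$ depends only on coordinates $(k,i,j,w)$ with $-2\le k\le b$, $|i|<p$, $|j|<p$ and $|w|<2n$. These lie in a translate of $Q=[m]\times[2p]\times[2p]\times[4n]$. The box $Q$ is a union of $16$ translates of $[m]\times[p]\times[p]\times[n]$, so Lemmas~\ref{lem:cover} and~\ref{lem:zero} give $\nu(P,Q)\le432m$.

Put $N'=16|Q|=256mp^2n$, and note that $N'\le N\le2N'$. By Lemmas~\ref{lem:flatten} and~\ref{lem:one}, there is a rule $R'$ on $\ZZ$, depending only on the coordinates in $[N']\subseteq[N]$, with $\bs_1(R')\le28pn+6p^2b$ and $\nu(R',[N'])\le16\cdot432m$. By Lemma~\ref{lem:cover},
$$
\nu(R',[N])\le2\cdot16\cdot432m\le\frac{54N}{p^2n},
$$
which completes the proof.
\end{proof}

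If $\beta(n)$ has order $n^\alpha$, then the three terms in Proposition~\ref{prop:recurrence} are balanced when $p$ has order $n^{1-\alpha}$ and $N$ has order $n^{5-3\alpha}$. Each of them then has order $n^{2-\alpha}$. This gives the map $\alpha\mapsto(2-\alpha)/(5-3\alpha)$ mentioned in the introduction. We now show that its fixed point $1-1/\sqrt3$ is attained, with only a constant factor lost.

\begin{theorem}\label{thm:main}
Let $\theta=1-1/\sqrt3$. There is an absolute constant $K$ such that for every $N\ge1$ there is a non-constant cyclically invariant Boolean function $f$ of $N$ variables with $f(\mathbf 0)=0$ and $\bs(f)\le KN^{\theta}$.
\end{theorem}
\begin{proof}
The case $N=1$ is trivial. By Lemma~\ref{lem:cyclic}, it suffices to prove that
\begin{equation}\label{eq:beta}
\beta(N)\le6144\,N^\theta\qquad\text{for all }N\ge1.
\end{equation}
We use induction on $N$, together with the relations
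$$
\theta(5-3\theta)=2-\theta,\qquad 3\theta>1,\qquad 4-3\theta>2 .
$$
Put $B=8N^\theta$, so that \eqref{eq:beta} states that $\beta(N)\le768B$. If $N\le2^{14}B^2$, then Lemma~\ref{lem:base} gives $\beta(N)\le6\sqrt N\le768B$. This includes the case $N=1$.

Suppose now that $N>2^{14}B^2$, and let
$$
p=\lceil N/B^2\rceil\qquad\text{and}\qquad n=\lceil B^3/N\rceil .
$$
We have $N/B^2>2$ and $B^3/N=512N^{3\theta-1}>1$. Hence $2\le p\le2N/B^2$ and $n\le2B^3/N$. It follows that $pn\le4B$ and $p^2n\ge N/B$. In particular, $1024p^2n^2\le2^{14}B^2<N$, so $n<N$ and Proposition~\ref{prop:recurrence} applies.

Since $N^{2-\theta}=(N^\theta)^{5-3\theta}=(B/8)^{5-3\theta}$, we have
$$
p^2n^\theta\le8\,N^{2-\theta}B^{3\theta-4}=8^{3\theta-4}B\le\frac B{64}.
$$
The induction hypothesis now gives $6p^2\beta(n)\le6\cdot6144\,B/64=576B$. Therefore
$$
\beta(N)\le\max\{54B,\ 112B+576B\}\le768B,
$$
which proves \eqref{eq:beta}.
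\end{proof}

Since $1-1/\sqrt3<3/7$, we obtain the following corollary.

\begin{corollary}
The answer to Question~\ref{que} is negative, even for cyclically invariant functions.
\end{corollary}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:certificate} shows that the functions we have constructed have large certificates.

\begin{corollary}\label{cor:certificate}
Let $f$ be as in Theorem~\ref{thm:main}, and let $y$ be an input with $f(y)=1$ having as few ones as possible. Then $C(f,y)=\Omega(N^{(3-5\theta)/2})$, where $(3-5\theta)/2=0.443\ldots>\theta$.
\end{corollary}
\begin{proof}
In the notation of Proposition~\ref{prop:certificate}, we have $c>(N/14)^{3/2}b^{-5/2}=\Omega(N^{(3-5\theta)/2})$. For large $N$ this exceeds $b$, and so $c=C(f,y)$.
\end{proof}

\section{Some open problems}\label{sec:problems}

Theorem~\ref{thm:main} shows that the smallest block sensitivity of a transitive function is polynomially smaller than that of a minterm-transitive function. It does not meet the lower bound of Sun \cite{Sun}. The exponent $1-1/\sqrt3$ is the fixed point of our construction, so an improvement would need more than further iteration.

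\begin{problem}
Determine the infimum of the numbers $\alpha$ for which there are non-constant transitive functions $f$ of arbitrarily many variables $N$ with $\bs(f)\le N^\alpha$. Is it equal to $1-1/\sqrt3$?
\end{problem}

All functions constructed here are cyclically invariant. It is conceivable that other transitive groups allow a smaller exponent.

\begin{problem}
Is the optimal exponent for transitive functions the same as the optimal exponent for cyclically invariant functions?
\end{problem}

Finally, Proposition~\ref{prop:certificate} is tight up to a constant factor when $c$ is comparable to $b$, by the result of Amano \cite{Amano}. Corollary~\ref{cor:certificate} shows that our functions lie in the range where $c$ is polynomially larger than $b$, and there we do not know the correct bound.

\begin{problem}
In the notation of Proposition~\ref{prop:certificate}, determine the largest possible order of $N$ in terms of $b$ and $c$.
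\end{problem}

\end{document}
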